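\documentclass{amsart}
\usepackage{amsmath,amssymb,stmaryrd}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\MTT}{\textsf{MTT}}
\newcommand{\Mode}{\mathcal{M}}
\newcommand{\Syn}{\mathcal{S}}
\newcommand{\Gl}{\mathcal{G}}
\newcommand{\op}[1]{\mathsf{#1}}
\newcommand{\Cx}{\mathrm{Cx}}
\newcommand{\Ren}{\mathrm{Ren}}
\newcommand{\Ty}{\mathrm{Ty}}
\newcommand{\Tm}{\mathrm{Tm}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Ne}{\mathrm{Ne}}
\newcommand{\Nf}{\mathrm{Nf}}
\newcommand{\NfTy}{\mathrm{NfTy}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\key}{\op{key}}
\newcommand{\p}{\op{p}}
\newcommand{\q}{\op{q}}
\newcommand{\vz}{\op{v}}
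\newcommand{\El}{\op{El}}
\newcommand{\Uni}{\op{U}}
\newcommand{\Bool}{\op{Bool}}
\newcommand{\Id}{\op{Id}}
\newcommand{\Modal}[2]{\langle #1\mid #2\rangle}
\newcommand{\ext}[2]{(#1\mid #2)}
\newcommand{\ty}{\mathrm{ty}}
\newcommand{\code}{\mathrm{code}}
\newcommand{\reflect}{{\uparrow}}
\newcommand{\reify}{{\downarrow}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\den}[1]{\lvert #1\rvert}
\newcommand{\sA}{\mathbf{A}}
\newcommand{\sB}{\mathbf{B}}
\newcommand{\sC}{\mathbf{C}}
\newcommand{\sD}{\mathbf{D}}
\newcommand{\sM}{\mathbf{M}}
\newcommand{\sN}{\mathbf{N}}
\newcommand{\sP}{\mathbf{P}}
\newcommand{\scode}{\mathbf{c}}

\title{An Elementary Proof of Normalization for Multimodal Type Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gratzer proved that multimodal type theory (\MTT) has unique normal forms over every mode theory,
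using a multimodal extension of Synthetic Tait Computability. We give a short proof of this theorem
(Theorem~\ref{thm:main}) which needs only presheaves and the initiality of syntax. It builds one
ordinary, strict model of \MTT{} from explicit formulas, with no glued topoi, internal language or
realignment. The injectivity of type formers (Corollary~\ref{cor:inj}) and the reduction of
conversion to equality in the mode theory (Corollary~\ref{cor:conv}) follow.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A general framework for modal type theory is useful to the extent that its metatheorems can be proved
once for all of its instances. For multimodal type theory~\cite{GKNB}, the central such result is
Gratzer's normalization theorem~\cite{G21,G26}, on which the decidability of type checking rests.
Its proof first develops a generalized notion of model and a modal internal language for diagrams of
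glued topoi. The purpose of this paper is to prove the same theorem without that development.

\subsection{\MTT}

The parameter of \MTT{} is a small strict 2-category $\Mode$, the \emph{mode theory}. Each object
carries a copy of Martin-L\"of type theory. Each morphism $\mu:n\to m$ gives a \emph{lock}
$\Gamma\mapsto\Gamma.\mu$ from contexts at mode $m$ to contexts at mode $n$, and a modal type
$\Modal{\mu}{A}$ in $\Gamma$ for each type $A$ in $\Gamma.\mu$. Each 2-cell gives a substitution
between locked contexts, called a \emph{key}.

Three features complicate normalization. Keys act on variables, subject to all the equations of
$\Mode$. Locks compose strictly, whereas the left adjoints that naturally interpret them compose
only up to isomorphism. Finally, the modal eliminator inspects a term that lies behind a lock.

\subsection{Normalization for \MTT}

We prove that over any mode theory, in any context, each type and each term has exactly one normal
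form. The theory has modal dependent products and dependent sums, both with $\eta$, modal types,
booleans and a weak Tarski universe, as in~\cite{G21}. We also treat intensional identity types, as
in~\cite{G26}; their clauses can be deleted without affecting the others.

The method is normalization by evaluation in presheaves over renamings~\cite{AHS,Fiore,AK}. Our
semantic types and universe follow Coquand's proof for Martin-L\"of type theory~\cite{Coquand},
which uses the presheaf universes of Hofmann and Streicher~\cite{HS}. Bocquet, Kaposi and
Sattler~\cite{BKS} have already shown, for theories without modalities, how to obtain synthetic
proofs without the realignment used in Synthetic Tait Computability~\cite{Sterling}. From Gratzer we
take the normal forms, the interpretation of locks by left Kan extension, the idea that a value of
modal type is either neutral or boxed, and the form of the induction that proves uniqueness.

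Direct treatments of modalities are known in more restricted settings: simply typed
calculi~\cite{HP,VRT}, a dependent theory with one idempotent comonad~\cite{GSB}, and an algorithm
for \MTT{} over preordered mode theories~\cite{SGB}. For the full theory, the internal approach is
described in~\cite{G26} as necessary in practice. Our contribution is a choice of definitions for
which the direct proof is short.

\subsection{Proof outline}

Section~\ref{sec:models} fixes the theory. Four choices then replace the machinery of~\cite{G21}.

\begin{enumerate}
\item A renaming is a substitution together with its action on variables \emph{behind every lock}
  (Section~\ref{sec:ren}). Renamings are therefore not given by generators and relations, and we
  never have to show that their action on normal forms respects relations.
\item A semantic context is a presheaf of environments together with a \emph{pending lock}
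  (Section~\ref{sec:env}). Locks then compose strictly and ordinary initiality applies. This
  replaces cosmoi and the quasi-initiality theorem.
\item The term denoted by a semantic value is \emph{defined} to be the term denoted by its
  reification (Definition~\ref{def:type}). No set of values has to restrict to a set of terms. This
  removes the glued topoi, their open and closed modalities, the theorems that these commute with
  the modalities of \MTT, and realignment.
\item A term behind a lock $\nu$ is evaluated at the locked environment $\rho.\nu$. Modal
  elimination is then a case distinction on an element of a disjoint union
  (Lemma~\ref{lem:mod}). This replaces the use of crisp induction in an enlarged mode theory.
\end{enumerate}

Without an internal language we must verify naturality ourselves. It follows from a few identities,
as explained in Section~\ref{sec:obligations}. Section~\ref{sec:nf} extracts the normalization
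function. The only result used without proof is that a generalized algebraic theory has an initial
model.

The first two choices have precedents. Variables behind additional locks play a similar role in the
substitution algorithm of~\cite{CND}, and Shulman~\cite{Shulman} equips a context with all of its
locked versions. Delaying an operation in order to make it strict is familiar from local
universes~\cite{LW}.

\section{Models of \MTT}
\label{sec:models}

Fix $\Mode$. We write composition of 1-cells and whiskering by juxtaposition. A \emph{model}
consists of the following structure~\cite{GKNB,G21}.

\subsubsection*{Locks and keys}
There are categories $\Cx_m$ of contexts and substitutions, each with a terminal object $1$. Each
$\mu:n\to m$ gives a functor $(-).\mu:\Cx_m\to\Cx_n$, and each $\alpha:\mu\Rightarrow\nu$ gives maps
$\key^\alpha_\Gamma:\Gamma.\nu\to\Gamma.\mu$, natural in $\Gamma$. They form a strict 2-functor on
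$\Mode^{\mathrm{coop}}$:
\begin{equation}
\label{eq:laws}
\begin{gathered}
(-).\id=(-),\qquad (-).\mu.\nu=(-).\mu\nu,\qquad \key^{\id}=\id,\\
\key^{\beta\circ\alpha}=\key^\alpha\circ\key^\beta,\qquad
\key^{\alpha\xi}_\Gamma=\key^\alpha_\Gamma.\xi,\qquad
\key^{\xi\alpha}_\Gamma=\key^\alpha_{\Gamma.\xi}.
\end{gathered}
\end{equation}

\subsubsection*{Types, terms and context extension}
There are sets $\Ty(\Gamma)$ and $\Tm(\Gamma,A)$ with a functorial action $-[\gamma]$ of
substitutions. We regard a term as determining its type. For $A\in\Ty(\Gamma.\mu)$ there are a
context $\Gamma.\ext{\mu}{A}$, a substitution $\p:\Gamma.\ext{\mu}{A}\to\Gamma$ and a term
$\q\in\Tm(\Gamma.\ext{\mu}{A}.\mu,A[\p.\mu])$. The map $\delta\mapsto(\p\circ\delta,\q[\delta.\mu])$
is a bijection from substitutions $\Delta\to\Gamma.\ext{\mu}{A}$ to pairs of
$\gamma:\Delta\to\Gamma$ and $M\in\Tm(\Delta.\mu,A[\gamma.\mu])$. We write its inverse as
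$\langle\gamma,M\rangle$, omitting the angle brackets inside $[-]$. We put
$\gamma^+=\langle\gamma\circ\p,\q\rangle$ and $\Gamma.A=\Gamma.\ext{\id}{A}$.

\subsubsection*{Connectives}
Each context $\Gamma$ has the following operations, all commuting with substitution.
\begin{itemize}
\item For $A\in\Ty(\Gamma.\mu)$ and $B\in\Ty(\Gamma.\ext{\mu}{A})$, a type $\Pi_\mu(A,B)$ with
  abstraction $\lambda$ and application $\op{app}(F,N):B[\id,N]$, where $N\in\Tm(\Gamma.\mu,A)$. They
  satisfy $\op{app}(\lambda(M),N)=M[\id,N]$ and $F=\lambda(\op{app}(F[\p],\q))$.
\item For $B\in\Ty(\Gamma.A)$, a type $\Sigma(A,B)$ with $\op{pair}$, $\op{fst}$, $\op{snd}$ and the
  usual $\beta$ and $\eta$ laws.
\item For $A\in\Ty(\Gamma.\mu)$, a type $\Modal{\mu}{A}$ with a term $\op{mod}_\mu(M)$ for each
  $M\in\Tm(\Gamma.\mu,A)$. Given $A\in\Ty(\Gamma.\nu\mu)$,
  $C\in\Ty(\Gamma.\ext{\nu}{\Modal{\mu}{A}})$ and
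  \[
    N\in\Tm(\Gamma.\ext{\nu\mu}{A},C[\p,\op{mod}_\mu(\q)]),\qquad
    M\in\Tm(\Gamma.\nu,\Modal{\mu}{A}),
  \]
  there is $\op{let}_{\nu,\mu}(C;N;M):C[\id,M]$. It equals $N[\id,M']$ if $M=\op{mod}_\mu(M')$.
\item A type $\Bool$ with $\op{tt}$, $\op{ff}$ and $\op{if}(C;N_1,N_2;M):C[\id,M]$, where
  $C\in\Ty(\Gamma.\Bool)$. The latter equals $N_1$ if $M=\op{tt}$ and $N_2$ if $M=\op{ff}$.
\item Types $\Id(A,M_0,M_1)$ with $\op{refl}(M)$ and $\op{J}(C;N;P):C[\id,M_0,M_1,P]$. Here $C$ is a
  type in $\Gamma.A.A[\p].\Id(A[\p\circ\p],\q[\p],\q)$ and
  $N\in\Tm(\Gamma.A,C[\id,\q,\op{refl}(\q)])$. We have $\op{J}(C;N;\op{refl}(M))=N[\id,M]$.
\item A type $\Uni$, and a type $\El(c)$ for each $c:\Uni$. Each of the five preceding formers $K$
  has a code $\widehat K(\vec c\,):\Uni$, whose arguments are those of $K$ with types replaced by
  terms of $\Uni$. There are mutually inverse operations
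  \[
    \op{dec}:\Tm(\Gamma,\El(\widehat K(\vec c\,)))\rightleftarrows
    \Tm(\Gamma,K(\El\,\vec c\,)):\op{enc},
  \]
  where $\El\,\vec c$ applies $\El$ to the arguments that stand for types.
\end{itemize}

This is a generalized algebraic theory. Its well-formed expressions modulo derivable equality
therefore form a model $\Syn$ which has a unique morphism, preserving all structure strictly, to any
other model~\cite{Cartmell}. From now on $\Cx$, $\Ty$ and $\Tm$ refer to $\Syn$. In particular,
equality of terms means definitional equality.

\begin{lemma}
\label{lem:cx}
Each context has a unique expression of the form
\[
  1.\nu_0.\ext{\mu_1}{A_1}.\nu_1.\;\cdots\;.\ext{\mu_k}{A_k}.\nu_k.
\]
\end{lemma}
\begin{proof}
Such lists are the contexts of a model $\mathcal T$. Locking composes into $\nu_k$, extension appends
a declaration and an identity lock, and everything else is inherited from the context denoted by the
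list. Denotation is a morphism $d:\mathcal T\to\Syn$, and initiality gives $s:\Syn\to\mathcal T$ with
$ds=\id$. Since $d$ is the identity on types, so is $s$. Hence $sd=\id$ by induction on lists.
\end{proof}

\section{Renamings and normal forms}
\label{sec:ren}

\subsection{Variables and renamings}

Write a context $\Theta$ as in Lemma~\ref{lem:cx}. Let $\Theta_i$ be its prefix ending with the
$i$th declaration, and let $\ell_i=\nu_i\cdots\nu_k$. Deleting the later declarations is a
substitution $w_i:\Theta\to\Theta_i.\ell_i$, a composite of locked weakenings $\p.\xi$.

\begin{definition}
The set $\Var(\Theta)$ of \emph{variables} consists of the pairs $x=(i,\alpha)$ with
$\alpha:\mu_i\Rightarrow\ell_i$. Such a pair denotes the term
$\den{x}=\q[\key^\alpha_{\Theta_i}\circ w_i]$.
\end{definition}

A 2-cell $\beta:\nu\Rightarrow\nu'$ acts functorially by
\[
  \beta_*:\Var(\Theta.\nu)\to\Var(\Theta.\nu'),\qquad
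  \beta_*(i,\alpha)=(i,(\ell_i\beta)\circ\alpha).
\]
Naturality of keys and \eqref{eq:laws} give $\den{\beta_*x}=\den{x}[\key^\beta_\Theta]$. The variable
$\vz=(k+1,\id_\mu)$ of $\Theta.\ext{\mu}{A}.\mu$ denotes $\q$, and
\begin{equation}
\label{eq:var}
  \Var(\Theta.\ext{\mu}{A}.\nu)=\Var(\Theta.\nu)\sqcup\{\alpha_*\vz\mid\alpha:\mu\Rightarrow\nu\}.
\end{equation}
The maps $\beta_*$ preserve both summands. The inclusion of the first summand acts on denotations by
$\p.\nu$.

\begin{definition}
A \emph{renaming} $r:\Psi\to\Theta$ at mode $m$ is a substitution $\den{r}:\Psi\to\Theta$ together
with functions $r_\nu:\Var(\Theta.\nu)\to\Var(\Psi.\nu)$, one for each $\nu$ with codomain $m$, such
that
\[
  r_{\nu'}(\beta_*x)=\beta_*r_\nu(x)\quad(\beta:\nu\Rightarrow\nu'),\qquad
  \den{r_\nu(x)}=\den{x}[\den{r}.\nu].
\]
With componentwise composition, contexts and renamings form a category $\Ren_m$.
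\end{definition}

\begin{lemma}
\label{lem:ren}
Locks, keys, $\p$ and $(-)^+$ lift from substitutions to renamings. The lifted locks and keys form a
strict 2-functor, $(-)^+$ preserves identities and composites, and
\begin{equation}
\label{eq:plus}
  \p\circ r^+=r\circ\p,\qquad (r^+)_\mu(\vz)=\vz.
\end{equation}
\end{lemma}
\begin{proof}
Put $(r.\mu)_\xi=r_{\mu\xi}$ and $(\key^\alpha)_\xi=(\alpha\xi)_*$. The latter commutes with each
$\beta_*$ by the interchange law of $\Mode$, and acts on denotations by
$\key^{\alpha\xi}=\key^\alpha.\xi$. On variables, the equations \eqref{eq:laws} are the unit,
associativity and functoriality laws of whiskering. Naturality of $\key^\alpha$ says that each $r$
commutes with $(\alpha\xi)_*$, which is part of the definition of a renaming.

Let $\p$ act by the inclusion in \eqref{eq:var}. Let
$r^+:\Psi.\ext{\mu}{A[\den{r}.\mu]}\to\Theta.\ext{\mu}{A}$ act as $r$ on the first summand and by
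$\alpha_*\vz\mapsto\alpha_*\vz$ on the second. Its denotations are correct because
$\p\circ\den{r}^+=\den{r}\circ\p$ and
\[
  \q[\key^\alpha\circ(\den{r}^+.\nu)]=\q[(\den{r}^+.\mu)\circ\key^\alpha]=\q[\key^\alpha].
\]
The remaining equations hold on each summand by definition.
\end{proof}

\subsection{Neutral and normal forms}

We define sets of trees $\tau\in\NfTy(\Theta)$, $e\in\Ne(\Theta,A)$ and $u\in\Nf(\Theta,A)$, called
\emph{normal types}, \emph{neutral forms} and \emph{normal forms}. They form an inductive family
indexed by the context and by the type or term $\den{t}$ which the tree $t$ denotes.
\begin{align*}
\tau&::=\Pi_\mu(\tau,\tau')\mid\Sigma(\tau,\tau')\mid\Modal{\mu}{\tau}\mid\Bool\mid\Id(\tau,u,u')
  \mid\Uni\mid\El(u)\\
e&::=x\mid\op{app}(e,u)\mid\op{fst}(e)\mid\op{snd}(e)\mid\op{dec}_d(e)\\
 &\qquad\mid\op{let}_{\nu,\mu}(\tau;u;e)\mid\op{if}(\tau;u,u';e)\mid\op{J}(\tau;u;e)\\
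u&::=\lambda(u)\mid\op{pair}(u,u')\mid\op{mod}_\mu(u)\mid\op{tt}\mid\op{ff}\mid\op{refl}(u)\\
 &\qquad\mid\widehat K(\vec u\,)\mid\op{enc}_d(u)\mid\op{up}(e)\mid\op{up}_{e'}(e)
\end{align*}
Here $x\in\Var(\Theta)$, and the other nodes are typed as follows.
\begin{itemize}
\item A node other than $\op{up}$ is an instance of the operation with the same name in
  Section~\ref{sec:models}, and denotes its result. It is \emph{annotated} with all arguments of
  that instance, including implicit ones. Its children denote the displayed arguments, in the
  contexts prescribed by the operation.
\item In $\op{dec}_d$ and $\op{enc}_d$ at the code $\widehat K(\vec c\,)$, the subscript is a normal
  form $d=\widehat K(\vec u\,)$ whose children denote $\vec c$.
\item The form $\op{up}(e)$ denotes $\den{e}$. It is allowed at the types $\Modal{\mu}{A}$, $\Bool$,
  $\Id(A,M_0,M_1)$ and $\Uni$, and is annotated with the former and its arguments. The form
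  $\op{up}_{e'}(e)$ also denotes $\den{e}$, and requires $e'\in\Ne(\Theta,\Uni)$ and
  $e\in\Ne(\Theta,\El\den{e'})$.
\end{itemize}
For example, $\op{app}(e,u)$ records $\mu$, $A$ and $B$, has children
$e\in\Ne(\Theta,\Pi_\mu(A,B))$ and $u\in\Nf(\Theta.\mu,A)$, and denotes $\op{app}(\den{e},\den{u})$.
The subscripts $d$ and $e'$ count as subtrees. Erasing them and the annotations gives the normal
forms of~\cite{G21}, with variables counted from the left. Appendix~\ref{sec:erase} shows that
erasure loses nothing.

A renaming $r$ acts on trees by recursion, written $t\cdot r$. It acts by $r_{\id}$ on variables and
by substitution on annotations, and it becomes $r.\mu$ under a lock and $r^+$ under a binder. Since
all operations commute with substitution, $t\cdot r$ is well formed and denotes $\den{t}[\den{r}]$.
The action is functorial because $(-).\mu$ and $(-)^+$ are.

\section{Prerequisites: environments and locks}
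\label{sec:env}

Fix Grothendieck universes $\mathcal U_0\in\mathcal U_1$ with $\mathbb N,\Mode\in\mathcal U_0$.
Presheaves take values in $\mathcal U_1$, and we write their restriction maps as $-\cdot r$. A
\emph{family} over a presheaf $X$ is a presheaf on its category of elements. It thus consists of sets
$\sA(\rho)$ for $\rho\in X(\Theta)$ and functorial restrictions $\sA(\rho)\to\sA(\rho\cdot r)$. A
\emph{section} is a choice of elements of these sets that commutes with restriction.

An \emph{environment presheaf} over $\Gamma\in\Cx_m$ is a presheaf $X$ on $\Ren_m$ with a natural map
$\den{-}:X(\Theta)\to\Cx_m(\Theta,\Gamma)$. We call its elements \emph{environments} and abbreviate
$A[\den{\rho}]$ to $A[\rho]$. A natural map $\sigma$ between environment presheaves \emph{lies over}
a substitution $\gamma$ if $\den{\sigma(\rho)}=\gamma\circ\den{\rho}$.

\begin{definition}
A \emph{semantic context} at mode $m$ is a pair $X=(X_0,\kappa)$, where $\kappa:m\to o$ and $X_0$ is
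an environment presheaf over some $\Gamma_0\in\Cx_o$. It determines an environment presheaf over
$\Gamma_0.\kappa$, also written $X$:
\begin{gather*}
X(\Theta)=\{(x,r)\mid x\in X_0(\Psi),\ r:\Theta\to\Psi.\kappa\}\,\big/\,
  (x\cdot s,r)\sim(x,(s.\kappa)\circ r),\\
[x,r]\cdot r'=[x,r\circ r'],\qquad \den{[x,r]}=(\den{x}.\kappa)\circ\den{r}.
\end{gather*}
A morphism of semantic contexts is a substitution together with a map of these presheaves lying over
it. This defines a category $\Gl_m$.
\end{definition}

When $\kappa=\id$, the map $[x,r]\mapsto x\cdot r$ is an isomorphism $X\cong X_0$. Through it we
regard any environment presheaf as a semantic context.

We lock a semantic context by $(X_0,\kappa).\mu=(X_0,\kappa\mu)$, which is strictly functorial in
$\mu$. We lock an environment by $[x,r].\mu=[x,r.\mu]$. Thus $\rho\in X(\Theta)$ gives
$\rho.\mu\in(X.\mu)(\Theta.\mu)$, and by Lemma~\ref{lem:ren}
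\begin{equation}
\label{eq:lock}
(\rho\cdot r).\mu=(\rho.\mu)\cdot(r.\mu),\quad \rho.\id=\rho,\quad \rho.\mu.\nu=\rho.\mu\nu,\quad
\den{\rho.\mu}=\den{\rho}.\mu.
\end{equation}
The next lemma is the universal property of a left Kan extension. Together with \eqref{eq:lock}, it
is all that we use about the quotient.

\begin{lemma}
\label{lem:kan}
Every environment of $X.\mu$ has the form $(\rho.\mu)\cdot r$. If $\sA$ is a family over $X.\mu$,
then any elements $f(\rho)\in\sA(\rho.\mu)$ satisfying $f(\rho\cdot r)=f(\rho)\cdot(r.\mu)$ are the
values at $\rho.\mu$ of a unique section of $\sA$. The same holds for natural maps from $X.\mu$ to a
presheaf.
\end{lemma}
\begin{proof}
We have $[x,r]=([x,\id].\mu)\cdot r$, so the section must be $[x,r]\mapsto f([x,\id])\cdot r$. This
respects $\sim$ because
\[
  f([x\cdot s,\id])=f([x,\id]\cdot(s.\kappa))=f([x,\id])\cdot(s.\kappa\mu).
\]
It commutes with restriction, and sends $[x,r].\mu$ to $f([x,\id])\cdot(r.\mu)=f([x,r])$. A natural
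map is a section of a family that does not depend on the environment.
\end{proof}

\begin{lemma}
\label{lem:two}
The categories $\Gl_m$ have locks and keys forming a strict 2-functor, and the projections
$\Gl_m\to\Cx_m$ preserve them.
\end{lemma}
\begin{proof}
For $\sigma:X\to Y$ over $\gamma$ and $\alpha:\mu\Rightarrow\nu$, use Lemma~\ref{lem:kan} to define
\begin{equation}
\label{eq:key}
(\sigma.\mu)(\rho.\mu)=\sigma(\rho).\mu,\qquad
\key^\alpha_X(\rho.\nu)=(\rho.\mu)\cdot\key^\alpha_\Theta\qquad(\rho\in X(\Theta)).
\end{equation}
The hypothesis of that lemma holds by \eqref{eq:lock} and naturality of keys in $\Ren$. Equations
between natural maps out of a locked context can be tested on locked environments. In this way
$\sigma.\mu$ lies over $\gamma.\mu$, and $\key^\alpha_X$ lies over $\key^\alpha$ by naturality of
keys in $\Cx$. The laws without keys follow from \eqref{eq:lock}. Both sides of the naturality square
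for $\key^\alpha$ send $\rho.\nu$ to $(\sigma(\rho).\mu)\cdot\key^\alpha_\Theta$. Finally,
$\key^{\id}_X=\id$ and, for $\beta$ and $\xi$ of the appropriate types,
\begin{align*}
\key^\alpha_X(\key^\beta_X(\rho.\xi))&=(\rho.\mu)\cdot(\key^\alpha_\Theta\circ\key^\beta_\Theta),\\
(\key^\alpha_X.\xi)(\rho.\nu\xi)&=(\rho.\mu\xi)\cdot(\key^\alpha_\Theta.\xi),\\
\key^\alpha_{X.\xi}(\rho.\xi\nu)&=(\rho.\xi\mu)\cdot\key^\alpha_{\Theta.\xi}.
\end{align*}
The last three laws of \eqref{eq:laws} therefore follow from the same laws in $\Ren$.
\end{proof}

\section{The normalization model}
\label{sec:model}

We extend $\Gl$ to a model. Each of its types and terms consists of a syntactic one, written in
italics, and semantic data, written in bold. Operations act on the syntactic parts as in $\Syn$, so we
only describe the semantic parts.

\subsection{Types, terms and context extension}

\begin{definition}
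\label{def:type}
Let $X$ be an environment presheaf over $\Gamma$. A \emph{semantic type} in $X$ over
$A\in\Ty(\Gamma)$ is a family $\sA$ over $X$, whose elements we call \emph{values}, together with
\[
  \ty_\sA(\rho)\in\NfTy(\Theta),\qquad
  \Ne(\Theta,A[\rho])\xrightarrow{\ \reflect\ }\sA(\rho)\xrightarrow{\ \reify\ }\Nf(\Theta,A[\rho])
\]
for each $\rho\in X(\Theta)$. These must commute with renaming and satisfy
$\den{\ty_\sA(\rho)}=A[\rho]$ and $\den{\reify\reflect e}=\den{e}$. The \emph{denotation} of a value
$a$ is $\den{a}=\den{\reify a}$. A \emph{semantic term} over $M\in\Tm(\Gamma,A)$ is a section $\sM$
of $\sA$ with $\den{\sM(\rho)}=M[\rho]$.
\end{definition}

The maps $\reflect$ and $\reify$ are called reflection and reification. When necessary, a subscript
indicates their type or environment. Substitution is precomposition, and so is strictly functorial.
The terminal context is the one-point presheaf over $1$. For $\sA$ in $X.\mu$, define
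\begin{gather*}
(X.\ext{\mu}{\sA})(\Theta)=\{(\rho,a)\mid\rho\in X(\Theta),\ a\in\sA(\rho.\mu)\},\\
(\rho,a)\cdot r=(\rho\cdot r,\ a\cdot(r.\mu)),\qquad \den{(\rho,a)}=\langle\den{\rho},\den{a}\rangle,\\
\p(\rho,a)=\rho,\qquad \q((\rho,a).\mu)=a,\qquad
\langle\sigma,\sM\rangle(\rho)=(\sigma(\rho),\sM(\rho.\mu)).
\end{gather*}
Lemma~\ref{lem:kan} makes $\q$ a section, and its denotation is correct because
$\den{a}=\q[\den{(\rho,a)}.\mu]$. The equations $\p\circ\langle\sigma,\sM\rangle=\sigma$ and
$\langle\p\circ\delta,\q[\delta.\mu]\rangle=\delta$ hold at each $\rho$, and
$\q[\langle\sigma,\sM\rangle.\mu]=\sM$ holds at each $\rho.\mu$. So this is a context extension.

To pass under a binder, we extend $\rho\in X(\Theta)$ by a fresh variable:
\[
  \rho^+=(\rho\cdot\p,\ \reflect\vz)\ \in\
  (X.\ext{\mu}{\sA})\bigl(\Theta.\ext{\mu}{A[\rho.\mu]}\bigr).
\]
Then
\begin{equation}
\label{eq:fresh}
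\den{\rho^+}=\den{\rho}^+,\qquad (\rho\cdot r)^+=\rho^+\cdot r^+,\qquad
\sigma^+(\rho^+)=\sigma(\rho)^+.
\end{equation}
The first equation follows from $\den{\reflect\vz}=\q$, the second from \eqref{eq:plus} and
naturality of $\reflect$, and the third from $\sigma^+(\rho,a)=(\sigma(\rho),a)$.

\subsection{What must be checked}
\label{sec:obligations}

We interpret each connective by clauses at an environment $\rho\in X(\Theta)$. The annotations of the
trees in these clauses are left implicit: they are the syntactic parameters instantiated at $\rho$,
and the denotations of the children. Besides denotations and computation rules, there are two
obligations, which we treat for all clauses together.

\emph{Stability under substitution.} A clause uses $\rho$ only through $\Theta$ and by evaluating its
syntactic and semantic arguments at environments built from $\rho$ by $-\cdot r$, $(-).\mu$, $(-,a)$
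and $(-)^+$. A morphism $\sigma$ commutes with these four operations, becoming $\sigma.\mu$ under a
lock and $\sigma^+$ under a binder, by \eqref{eq:key} and \eqref{eq:fresh}. Hence the clause at
$\sigma(\rho)$ is identical to the clause at $\rho$ for the substituted arguments. This applies to
the sets of values as well as to their elements.

\emph{Naturality in renamings.} The data of the arguments commute with renaming by
Definition~\ref{def:type}. So do $(-).\mu$ and $(-)^+$, by \eqref{eq:lock} and \eqref{eq:fresh}, where
$r$ becomes $r.\mu$ or $r^+$ exactly as it does in a tree. Tree constructors commute with renaming by
definition. Pairs and disjoint unions of values are restricted componentwise, so pairing, projections,
injections and case distinctions commute with it too. Any composite of these operations is therefore
natural. This covers every clause except those for function values and values of $\Uni$, which we
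check where they occur.

\subsection{The connectives}

\begin{lemma}
\label{lem:sigma}
$\Gl$ has dependent sums.
\end{lemma}
\begin{proof}
A value of $\Sigma(\sA,\sB)$ at $\rho$ is a pair of $a\in\sA(\rho)$ and $b\in\sB(\rho,a)$. Put
\begin{gather*}
\ty(\rho)=\Sigma(\ty_\sA(\rho),\ty_\sB(\rho^+)),\qquad \reify(a,b)=\op{pair}(\reify a,\reify b),\\
\reflect e=(a,\reflect_{(\rho,a)}\op{snd}(e))\quad\text{where }a=\reflect\op{fst}(e).
\end{gather*}
Then $\den{(a,b)}=\op{pair}(\den{a},\den{b})$, so $\den{\reflect e}=\den{e}$ by the syntactic $\eta$
law. Pairing and projections are defined pointwise, and so satisfy $\beta$ and $\eta$. The
projections have the right denotations by the syntactic $\beta$ laws.
\end{proof}

\begin{lemma}
\label{lem:pi}
$\Gl$ has modal dependent products.
\end{lemma}
\begin{proof}
A value of $\Pi_\mu(\sA,\sB)$ at $\rho$ is a function $f$ sending $r:\Psi\to\Theta$ and
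$a\in\sA((\rho\cdot r).\mu)$ to $f(r,a)\in\sB(\rho\cdot r,a)$, such that
\begin{enumerate}
\item[(i)] $f(r,a)\cdot s=f(r\circ s,a\cdot(s.\mu))$, and
\item[(ii)] some term $F$ of type $\Pi_\mu(A,B)[\rho]$ \emph{tracks} $f$, meaning that
  $\den{f(r,a)}=\op{app}(F[\den{r}],\den{a})$ for all $r$ and $a$.
\end{enumerate}
Restriction is $(f\cdot r)(s,a)=f(r\circ s,a)$, which is tracked by $F[\den{r}]$. Put
\begin{align*}
\ty(\rho)&=\Pi_\mu(\ty_\sA(\rho.\mu),\ty_\sB(\rho^+)),\\
\reify f&=\lambda(\reify_{\rho^+}f(\p,\reflect\vz)),\\
(\reflect e)(r,a)&=\reflect_{(\rho\cdot r,a)}\op{app}(e\cdot r,\reify a),\\
\lambda(\sM)(\rho)(r,a)&=\sM(\rho\cdot r,a),\\
\op{app}(\sM,\sN)(\rho)&=\sM(\rho)(\id,\sN(\rho.\mu)).
\end{align*}
If $F$ tracks $f$, then $\den{f}=\lambda(\op{app}(F[\p],\q))=F$. The function $\reflect e$ is tracked
by $\den{e}$, and $\lambda(\sM)(\rho)$ is tracked by $\lambda(M)[\rho]$ by the syntactic $\beta$ law.
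So both have the right denotations, and application does by (ii).

These two functions satisfy (i) because their right-hand sides are natural. They are natural in
$\rho$ and $e$ because they use $r$ only through $\rho\cdot r$ and $e\cdot r$. Application and
reification are natural because (i) and \eqref{eq:plus} give
\begin{align*}
f(\id,a)\cdot r&=(f\cdot r)(\id,a\cdot(r.\mu)),\\
f(\p,\reflect\vz)\cdot r^+&=f(r\circ\p,\reflect\vz)=(f\cdot r)(\p,\reflect\vz).
\end{align*}
Both sides of the $\beta$ law have the value $\sM(\rho,\sN(\rho.\mu))$ at $\rho$. For $\eta$,
\[
  \lambda(\op{app}(\sM[\p],\q))(\rho)(r,a)=\sM(\rho\cdot r)(\id,a)=\sM(\rho)(r,a).\qedhere
\]
\end{proof}

\begin{lemma}
\label{lem:mod}
$\Gl$ has modal types.
\end{lemma}
\begin{proof}
For $\sA$ in $X.\mu$, put
\[
  \Modal{\mu}{\sA}(\rho)=\{\op{box}(a)\mid a\in\sA(\rho.\mu)\}\sqcup\Ne(\Theta,\Modal{\mu}{A}[\rho]),
\]
with $\op{box}(a)\cdot r=\op{box}(a\cdot(r.\mu))$. Let $\reflect$ be the second injection, and put
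\begin{gather*}
\ty(\rho)=\Modal{\mu}{\ty_\sA(\rho.\mu)},\qquad \reify\op{box}(a)=\op{mod}_\mu(\reify a),\qquad
\reify\reflect e=\op{up}(e),\\
\op{mod}_\mu(\sM)(\rho)=\op{box}(\sM(\rho.\mu)).
\end{gather*}
These have the required denotations.

In the elimination rule, $\sM$ is a term of $\Modal{\mu}{\sA}$ in $X.\nu$, and we need a value in
$\sC(\rho,\sM(\rho.\nu))$. Define $\op{let}_{\nu,\mu}(\sC;\sN;\sM)(\rho)$ to be
\[
\begin{cases}
\sN(\rho,a)&\text{if }\sM(\rho.\nu)=\op{box}(a),\\
\reflect_{(\rho,\reflect e)}\,\op{let}_{\nu,\mu}(\ty_\sC(\rho^+);\reify\sN(\rho^+);e)
  &\text{if }\sM(\rho.\nu)=\reflect e.
\end{cases}
\]
The two occurrences of $\rho^+$ are formed for the contexts of $\sC$ and $\sN$ respectively.

In the first case $a\in\sA(\rho.\nu.\mu)=\sA(\rho.\nu\mu)$, so $(\rho,a)$ is an environment of
$X.\ext{\nu\mu}{\sA}$. The morphism $\langle\p,\op{mod}_\mu(\q)\rangle$ sends it to
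$(\rho,\op{box}(a))$, so $\sN(\rho,a)$ lies in the required set. Since
$M[\rho.\nu]=\op{mod}_\mu(\den{a})$, the syntactic $\beta$ law shows that its denotation
$N[\den{\rho},\den{a}]$ is $\op{let}_{\nu,\mu}(C;N;M)[\rho]$.

In the second case $e$ is a neutral form in $\Theta.\nu$ with $\den{e}=M[\rho.\nu]$. By
\eqref{eq:fresh}, the displayed tree is well formed and denotes
\[
  \op{let}_{\nu,\mu}\bigl(C[\den{\rho}^+];N[\den{\rho}^+];M[\den{\rho}.\nu]\bigr)
  =\op{let}_{\nu,\mu}(C;N;M)[\rho].
\]
Its type is $C[\den{\rho},\den{e}]$, so it can be reflected at $(\rho,\reflect e)$. The $\beta$ law
of $\Gl$ is the first case of the definition.
\end{proof}

\begin{lemma}
\label{lem:bool}
$\Gl$ has booleans and identity types.
\end{lemma}
\begin{proof}
Put
\begin{align*}
\Bool(\rho)&=\{\op{tt},\op{ff}\}\sqcup\Ne(\Theta,\Bool),\\
\Id(\sA,\sM_0,\sM_1)(\rho)&=\{\star\mid\sM_0(\rho)=\sM_1(\rho)\}\sqcup\Ne(\Theta,\Id(A,M_0,M_1)[\rho]).
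\end{align*}
The condition on $\star$ is preserved by restriction. The normal types are $\Bool$ and
$\Id(\ty_\sA(\rho),\reify\sM_0(\rho),\reify\sM_1(\rho))$. In both cases $\reflect$ is the second
injection and $\reify\reflect e=\op{up}(e)$. Reification fixes $\op{tt}$ and $\op{ff}$, and
$\reify\star=\op{refl}(\reify\sM_0(\rho))$. The latter has the right type because equal values have
equal denotations. The introduction forms are the constant sections $\op{tt}$, $\op{ff}$ and $\star$.

The values of $\op{if}(\sC;\sN_1,\sN_2;\sM)$ and $\op{J}(\sC;\sN;\sP)$ at $\rho$ are, respectively,
\begin{align*}
&\begin{cases}
\sN_1(\rho)&\text{if }\sM(\rho)=\op{tt},\\
\sN_2(\rho)&\text{if }\sM(\rho)=\op{ff},\\
\reflect\,\op{if}(\ty_\sC(\rho^+);\reify\sN_1(\rho),\reify\sN_2(\rho);e)&\text{if }\sM(\rho)=\reflect e,
\end{cases}\\
&\begin{cases}
\sN(\rho,\sM_0(\rho))&\text{if }\sP(\rho)=\star,\\
\reflect\,\op{J}(\ty_\sC(\rho^{+++});\reify\sN(\rho^+);e)&\text{if }\sP(\rho)=\reflect e.
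\end{cases}
\end{align*}
They lie in $\sC(\rho,\sM(\rho))$ and $\sC(\rho,\sM_0(\rho),\sM_1(\rho),\sP(\rho))$; in the case of
$\star$ this uses $\sM_0(\rho)=\sM_1(\rho)$. As in Lemma~\ref{lem:mod}, the denotations are correct by
\eqref{eq:fresh} in the neutral cases and by the syntactic $\beta$ laws in the others. The latter
cases are the $\beta$ laws of $\Gl$.
\end{proof}

\begin{lemma}
\label{lem:uni}
$\Gl$ has a weak Tarski universe.
\end{lemma}
\begin{proof}
A \emph{semantic code} in $X$ is a term $c\in\Tm(\Gamma,\Uni)$ with a semantic type $\sA$ over
$\El(c)$, such that each $\sA(\rho)$ belongs to $\mathcal U_0$ and
$\ty_\sA(\rho)=\El(\code_\sA(\rho))$ for a normal form $\code_\sA(\rho)$ denoting $c[\rho]$.

Let $\mathrm y\Theta=\Ren_m(-,\Theta)$, an environment presheaf over $\Theta$. For
$\rho\in X(\Theta)$, let $\Uni(\rho)\in\mathcal U_1$ be the set of semantic codes in
$\mathrm y\Theta$. Restriction along $r$ is substitution along $r\circ-$. Put $\ty(\rho)=\Uni$ and
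$\reify\sA=\code_\sA(\id)$. This is natural since $(\reify\sA)\cdot r=\code_\sA(r)=\reify(\sA\cdot r)$.
For $e\in\Ne(\Theta,\Uni)$, let $\reflect e$ be the code over $\den{e}$ whose data at
$r:\Psi\to\Theta$ are
\[
  (\reflect e)(r)=\Ne(\Psi,\El\den{e\cdot r}),\qquad \code(r)=\op{up}(e\cdot r),\qquad
  \reflect=\id,\qquad \reify=\op{up}_{e\cdot r}.
\]
These data depend only on $e\cdot r$, so $\reflect$ is natural. Also $\reify\reflect e=\op{up}(e)$.

Semantic terms of $\Uni$ in $X$ correspond to semantic codes in $X$. A code $\sA$ gives the term whose
value at $\rho$ is the substitution of $\sA$ along $r\mapsto\rho\cdot r$. A term $\scode$ gives the
code $\El(\scode)$ whose data at $\rho$ are those of $\scode(\rho)$ at $\id$, with restriction maps
\[
  \scode(\rho)(\id)\longrightarrow\scode(\rho)(r)=\scode(\rho\cdot r)(\id).
\]
Indeed, naturality of $\scode$ says that all the data of $\scode(\rho)$ at $r$ are those of
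$\scode(\rho\cdot r)$ at $\id$. This shows both that $\El(\scode)$ is a code and that the two
constructions are inverse. Both commute with precomposition, and
$\code_{\El(\scode)}(\rho)=\reify\scode(\rho)$.

To interpret $\widehat K(\vec\scode\,)$ it is thus enough to give a code in $X$. Let
$\sD=K(\El\,\vec\scode\,)$ be the type constructed in Lemmas~\ref{lem:sigma}--\ref{lem:bool}. Its sets
of values belong to $\mathcal U_0$. Let $d(\rho)$ be the appropriate one of
\begin{gather*}
\widehat\Pi_\mu(\reify\scode(\rho.\mu),\reify\scode'(\rho^+)),\qquad
\widehat\Sigma(\reify\scode(\rho),\reify\scode'(\rho^+)),\qquad
\widehat{\Modal{\mu}{-}}(\reify\scode(\rho.\mu)),\\
\widehat{\Bool},\qquad \widehat{\Id}(\reify\scode(\rho),\reify\sM_0(\rho),\reify\sM_1(\rho)).
\end{gather*}
The required code has the same family of values as $\sD$, with
\[
  \code(\rho)=d(\rho),\qquad \reflect e=\reflect_\sD\,\op{dec}_{d(\rho)}(e),\qquad
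  \reify a=\op{enc}_{d(\rho)}(\reify_\sD\,a).
\]
A value denoting $M$ in $\sD$ denotes $\op{enc}(M)$ in this code. Hence
$\den{\reflect e}=\op{enc}(\op{dec}\den{e})=\den{e}$. For the same reason we may interpret both
$\op{dec}$ and $\op{enc}$ by the identity on sections, and they are then mutually inverse.
\end{proof}

\begin{theorem}
\label{thm:model}
$\Gl$ is a model of \MTT, and taking syntactic parts is a morphism $\pi:\Gl\to\Syn$.
\end{theorem}
\begin{proof}
Locks and keys are given by Lemma~\ref{lem:two}, context extension after Definition~\ref{def:type},
and the connectives by Lemmas~\ref{lem:sigma}--\ref{lem:uni}. The projection preserves every operation
by construction.
\end{proof}

\section{The normalization function}
\label{sec:nf}

\subsection{The identity environment}

Initiality gives a morphism $\sem{-}:\Syn\to\Gl$ with $\pi\circ\sem{-}=\id$. So $\sem{\Theta}$,
$\sem{A}$ and $\sem{M}$ lie over $\Theta$, $A$ and $M$. Define $\iota_\Theta\in\sem{\Theta}(\Theta)$
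by recursion on the list in Lemma~\ref{lem:cx}, starting from the unique environment of $\sem{1}$:
\begin{equation}
\label{eq:iota}
\iota_{\Theta.\mu}=\iota_\Theta.\mu,\qquad \iota_{\Theta.\ext{\mu}{A}}=\iota_\Theta^+.
\end{equation}
Simultaneously, \eqref{eq:lock} and \eqref{eq:fresh} give $\den{\iota_\Theta}=\id$, so that
$\iota_\Theta^+$ is an environment at the stated context. By \eqref{eq:lock}, the first equation holds
also when $\Theta$ ends in a lock. Define
\[
  \mathrm{nfty}(A)=\ty_{\sem{A}}(\iota_\Theta),\qquad \mathrm{nf}(M)=\reify\sem{M}(\iota_\Theta).
\]

\subsection{Existence and uniqueness of normal forms}

\begin{lemma}
\label{lem:stable}
All neutral forms $e$, normal forms $u$ and normal types $\tau$ satisfy
\[
  \sem{\den{e}}(\iota)=\reflect e,\qquad \mathrm{nf}(\den{u})=u,\qquad \mathrm{nfty}(\den{\tau})=\tau.
\]
\end{lemma}
\begin{proof}
We use simultaneous induction on trees.

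\emph{Variables.} Consider the renamings $r:\Psi\to\Theta$ with
$\sem{\den{r}}(\iota_\Psi)=\iota_\Theta\cdot r$. They include identities and are closed under
composition. By \eqref{eq:lock}, \eqref{eq:key} and \eqref{eq:iota}, they include $\p$ and all keys
and are closed under locks. A variable $x=(i,\alpha)$ is $\vz\cdot r$ for the renaming
$r=\key^\alpha\circ w_i$, which is among them. Hence
\[
  \sem{\den{x}}(\iota)=\q\bigl((\iota_{\Theta_i}.\mu_i)\cdot r\bigr)=(\reflect\vz)\cdot r=\reflect x.
\]

For any other node, $\sem{-}$ preserves the corresponding operation, so we may apply its clause from
Section~\ref{sec:model} at $\iota$. That clause evaluates each argument at $\iota$, $\iota.\mu$,
$\iota^+$ or $\iota^{+++}$. By \eqref{eq:iota} this is the identity environment of the argument's own
context, so the induction hypothesis applies. Annotations are reproduced because $\den{\iota}=\id$.

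\emph{Eliminations.} By induction, the principal argument $e$ evaluates to $\reflect e$. Therefore
\begin{align*}
\sem{\den{\op{app}(e,u)}}(\iota)&=\reflect\,\op{app}(e,\mathrm{nf}\den{u}),\\
\sem{\den{\op{let}_{\nu,\mu}(\tau;u;e)}}(\iota)
  &=\reflect\,\op{let}_{\nu,\mu}(\mathrm{nfty}\den{\tau};\mathrm{nf}\den{u};e),\\
\sem{\den{\op{dec}_d(e)}}(\iota)&=\reflect\,\op{dec}_{\mathrm{nf}\den{d}}(e),
\end{align*}
and the induction hypothesis for the other subtrees concludes. The clauses for $\op{if}$ and $\op{J}$
have the same form as that for $\op{let}$. At a sum type, the components of $\reflect e$ are
$\reflect\op{fst}(e)$ and $\reflect\op{snd}(e)$ by definition.

\emph{Type formers, codes and introduction forms.} In each case the clause for $\ty$ or $\reify$
applies the same constructor to the results of normalizing the denotations of the subtrees. For
instance,
\begin{align*}
\mathrm{nf}(\lambda\den{u})&=\lambda(\reify\sem{\den{u}}(\iota^+))=\lambda(\mathrm{nf}\den{u}),\\
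\mathrm{nf}(\op{mod}_\mu\den{u})&=\op{mod}_\mu(\reify\sem{\den{u}}(\iota.\mu))
  =\op{mod}_\mu(\mathrm{nf}\den{u}),\\
\mathrm{nf}\den{\op{enc}_d(u)}&=\op{enc}_{\mathrm{nf}\den{d}}(\mathrm{nf}\den{u}).
\end{align*}
By induction, these results are the subtrees themselves.

\emph{Embedded neutral forms.} For $\op{up}(e)$ we have
$\mathrm{nf}\den{e}=\reify\reflect e=\op{up}(e)$ at each of the four permitted types. For
$\op{up}_{e'}(e)$, induction gives $\sem{\den{e'}}(\iota)=\reflect e'$. So at $\iota$ the type
$\sem{\El\den{e'}}$ has the identity as its reflection and $\op{up}_{e'}$ as its reification. Hence
$\mathrm{nf}\den{e}=\reify\reflect e=\op{up}_{e'}(e)$.
\end{proof}

\begin{theorem}[Normalization]
\label{thm:main}
For every mode theory, every context $\Theta$ and every $A\in\Ty(\Theta)$, the functions
\[
  \mathrm{nfty}:\Ty(\Theta)\to\NfTy(\Theta),\qquad \mathrm{nf}:\Tm(\Theta,A)\to\Nf(\Theta,A)
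\]
are two-sided inverses of denotation. Thus every type and every term has exactly one normal form.
\end{theorem}
\begin{proof}
Definition~\ref{def:type} gives $\den{\mathrm{nfty}(A)}=A[\iota]=A$ and
$\den{\mathrm{nf}(M)}=M[\iota]=M$. The other two composites are identities by
Lemma~\ref{lem:stable}.
\end{proof}

\begin{corollary}
\label{cor:inj}
The type formers are injective and have disjoint images, and the same holds for the code formers. In
particular, $\Pi_\mu(A,B)=\Pi_{\mu'}(A',B')$ implies $\mu=\mu'$, $A=A'$ and $B=B'$.
\end{corollary}
\begin{proof}
On each side of such an equation, apply the corresponding tree constructor to the normal forms of the
arguments. The two trees have the same denotation, so they are equal by Theorem~\ref{thm:main}. In
particular their root constructors and annotations agree.
\end{proof}

For the last corollary, suppose that the cells of $\Mode$ are named by a decidable set of strings, on
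which boundaries, identities and composites are computable. Different strings may name the same cell.

\begin{corollary}
\label{cor:conv}
Two types in one context, or two terms of one type, are equal if and only if their normal forms have
the same erasure. Given an oracle for equality of 1-cells and 2-cells, normal forms are computable,
and conversion and type checking for the algebraic syntax are decidable. In particular, both are
decidable when equality in $\Mode$ is.
\end{corollary}
\begin{proof}
The first claim follows from Theorem~\ref{thm:main} and Lemma~\ref{lem:erase}. With the oracle we can
enumerate the derivable judgments. Represent the annotations of a tree by expressions. That the tree is
well formed and denotes a given type or term then amounts to finitely many judgments. We can therefore
search for a normal form, and the search ends by Theorem~\ref{thm:main}. Comparing two erasures only
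requires comparing constructors, indices, 1-cells and 2-cells. This decides conversion.

By Lemma~\ref{lem:cx}, contexts can now be compared entry by entry. To check an expression of the
algebraic syntax, in which all arguments are explicit, check its arguments recursively and compare
their contexts and types with those required by the outermost operation.
\end{proof}

\begin{remark}
The search is only a quick way to establish computability. The construction of $\mathrm{nf}$ uses
neither choice nor excluded middle, and the clauses of Section~\ref{sec:model} are themselves a
normalization-by-evaluation procedure.
\end{remark}

\appendix

\section{Erasing annotations}
\label{sec:erase}

The \emph{erasure} of a tree forgets its annotations and the subscripts $d$ and $e'$. It retains the
variables $(i,\alpha)$ and the modalities displayed in the grammar, including those of code formers.

\begin{lemma}
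\label{lem:erase}
In a fixed context, normal types with the same erasure are equal. So are normal forms with the same
type and erasure. Neutral forms with the same erasure have the same type and are equal.
\end{lemma}
\begin{proof}
We use induction on the erasure. Variables are unchanged by erasure.

For a type or code former, the context and type of each child are determined by the displayed modality
and the earlier children. The children therefore agree, from left to right, and they determine the
annotations.

For an introduction form or $\op{up}$, the two trees have the same type. By Corollary~\ref{cor:inj},
this determines the type former and its arguments, and for $\op{enc}$ also the code former and its
arguments. Subscripts agree by Theorem~\ref{thm:main}, applied to $d$ or to $\op{up}(e')$. The children
then agree from left to right by induction, and they determine the remaining annotations.

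For an elimination, the two principal neutral forms lie in the same context, since $\op{let}$ displays
its lock $\nu$. By induction they are equal and have the same type. As before, this determines the
arguments of that type and any subscript. The motives, if present, now lie in the same context, and so
agree by induction. The remaining children then have the same contexts and types, and agree as well.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AHS}
T.~Altenkirch, M.~Hofmann and T.~Streicher.
Categorical reconstruction of a reduction free normalization proof.
\emph{Category Theory and Computer Science}, 1995, 182--199.

\bibitem{AK}
T.~Altenkirch and A.~Kaposi.
Normalisation by evaluation for dependent types.
\emph{FSCD}, 2016, 6:1--6:16.

\bibitem{BKS}
R.~Bocquet, A.~Kaposi and C.~Sattler.
For the metatheory of type theory, internal sconing is enough.
\emph{FSCD}, 2023. arXiv:2302.05190.

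\bibitem{Cartmell}
J.~Cartmell.
Generalised algebraic theories and contextual categories.
\emph{Annals of Pure and Applied Logic} 32 (1986), 209--243.

\bibitem{CND}
J.~Ceulemans, A.~Nuyts and D.~Devriese.
A sound and complete substitution algorithm for multimode type theory: technical report.
2024. arXiv:2406.13622.

\bibitem{Coquand}
T.~Coquand.
Canonicity and normalization for dependent type theory.
\emph{Theoretical Computer Science} 777 (2019), 184--191.

\bibitem{Fiore}
M.~Fiore.
Semantic analysis of normalisation by evaluation for typed lambda calculus.
\emph{PPDP}, 2002.

\bibitem{G21}
D.~Gratzer.
Normalization for multimodal type theory.
2021. arXiv:2106.01414.

\bibitem{G26}
D.~Gratzer.
Normalization for multimodal type theory.
\emph{Logical Methods in Computer Science} 22(1) (2026), 27:1--27:42.
Conference version in \emph{LICS}, 2022.

\bibitem{GKNB}
D.~Gratzer, G.~A.~Kavvos, A.~Nuyts and L.~Birkedal.
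Multimodal dependent type theory.
\emph{Logical Methods in Computer Science} 17(3) (2021), article 11.

\bibitem{GSB}
D.~Gratzer, J.~Sterling and L.~Birkedal.
Implementing a modal dependent type theory.
\emph{Proc. ACM Program. Lang.} 3 (ICFP), 2019.

\bibitem{HS}
M.~Hofmann and T.~Streicher.
Lifting Grothendieck universes.
Unpublished note, 1997.

\bibitem{HP}
J.~Z.~S.~Hu and B.~Pientka.
A categorical normalization proof for the modal lambda-calculus.
\emph{MFPS}, 2022. arXiv:2211.12318.

\bibitem{LW}
P.~L.~Lumsdaine and M.~A.~Warren.
The local universes model: an overlooked coherence construction for dependent type theories.
\emph{ACM Transactions on Computational Logic} 16(3), 2015.

\bibitem{Shulman}
M.~Shulman.
Semantics of multimodal adjoint type theory.
\emph{MFPS}, 2023. arXiv:2303.02572.

\bibitem{SGB}
P.~Stassen, D.~Gratzer and L.~Birkedal.
mitten: a flexible multimodal proof assistant.
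\emph{TYPES 2022}, LIPIcs 269 (2023), 6:1--6:23.

\bibitem{Sterling}
J.~Sterling.
\emph{First Steps in Synthetic Tait Computability: The Objective Metatheory of Cubical Type Theory}.
PhD thesis, Carnegie Mellon University, 2021.

\bibitem{VRT}
N.~Valliappan, F.~Ruch and C.~Tom\'e Corti\~nas.
Normalization for Fitch-style modal calculi.
\emph{Proc. ACM Program. Lang.} 6 (ICFP), 2022.

\end{thebibliography}

\end{document}
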